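\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\M{\mathcal{M}_{g}}
\def\Mc{\mathcal{M}}
\def\Sg{\Sigma_{g}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}

\begin{document}

\title[Pseudo-Anosov generators of small dilatation]
{On generating mapping class groups by an arbitrary pseudo-Anosov element of small dilatation and its conjugates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lanier and Margalit proved that every pseudo-Anosov element of dilatation at most $\sqrt2$ normally generates the mapping class group of a closed oriented surface of genus at least three.
We prove that there is $\varepsilon>0$, independent of the genus, such that three conjugates of any pseudo-Anosov element of dilatation at most $1+\varepsilon$ generate the mapping class group, and that every such element belongs to a generating pair.
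In particular, this holds for the elements of least dilatation in all large genera.
The main tool is a structure theorem: a pseudo-Anosov element of dilatation $\lambda$ in genus $g$ maps all but $O(g\log\lambda)$ edges of some spine of the surface to edges.
We also show that any pseudo-Anosov element generates the mapping class group together with $O(g\log\lambda)$ Dehn twists.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\Sg$ is the closed oriented surface of genus $g\geq 2$ and $\M$ is its mapping class group.

Dehn \cite{De} and Lickorish \cite{Li} found finite sets of Dehn twists generating $\M$, and Humphries \cite{Hu} showed that the least possible number of twists is $2g+1$.
With other generators the number need not depend on $g$.
Wajnryb \cite{Wa} found a generating pair, and Korkmaz \cite{Ko} found one containing a Dehn twist and one consisting of periodic elements.
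Lanier \cite{La1} showed that, for $k\geq 6$ and large $g$, three conjugate elements of order $k$ suffice.
See \cite{APY} for a survey and \cite{Ya} for recent work on generating pairs.

An element $f$ of $\M$ that is neither periodic nor reducible is \textit{pseudo-Anosov}.
It stretches and contracts two transverse measured foliations by a factor $\lambda(f)>1$, its \textit{dilatation}.
Hirose and Monden \cite{HM} proved that $\M$ is generated by two pseudo-Anosov elements.
They also constructed pseudo-Anosov elements of arbitrarily large dilatation, two conjugates of which generate $\M$ if $g\geq 9$, and three if $g\geq 3$.

In all of these results the generators are built for the purpose.
One would rather start from a given element $f$ and ask how many of its conjugates are needed.
Lanier and Margalit \cite{LM} proved that, for $g\geq 3$, the conjugates of $f$ generate $\M$ if $f$ is a nontrivial periodic element other than a hyperelliptic involution, or if $f$ is pseudo-Anosov with $\lambda(f)\leq\sqrt2$.
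The number of conjugates given by their argument grows with $g$.
For periodic elements, the problem of finding a uniform bound is recorded in \cite{Ma}, and Lanier \cite{La2} obtained such a bound for elements of order at least three.
To our knowledge, no bound independent of $g$ was known for pseudo-Anosov elements, even for those of least dilatation.
Our main result is the following.

\begin{thm}\label{thm:three}
There is a constant $\varepsilon>0$, independent of $g$, such that for every pseudo-Anosov element $f\in\M$ with $\lambda(f)\leq 1+\varepsilon$, the group $\M$ is generated by $f$ and two conjugates of $f$.
\end{thm}

Every nontrivial element of a finite simple group belongs to a generating pair \cite{GK}.
The elements in Theorem~\ref{thm:three} have the same property.

\begin{thm}\label{thm:pair}
For the same $\varepsilon$, every pseudo-Anosov element $f\in\M$ with $\lambda(f)\leq 1+\varepsilon$ belongs to a generating pair of $\M$.
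The second generator can be taken to be a root of a Dehn twist, in a conjugacy class that depends only on $g$.
\end{thm}

The least dilatation in $\M$ tends to $1$ as $g\to\infty$ \cite{Pe}, so both theorems apply to the elements of least dilatation for all large $g$.
Some bound on $\lambda(f)$ is necessary, since in every genus the Torelli group contains a pseudo-Anosov element of dilatation at most $62$ \cite{FLM1}.
Our $\varepsilon$ is very small, and we do not reach the value $\sqrt2$.
We also do not know whether two conjugates always suffice in Theorem~\ref{thm:three}.

The next result has no restriction on the dilatation.

\begin{thm}\label{thm:twists}
There is an absolute constant $C$ such that, for every pseudo-Anosov element $f\in\M$, the group $\M$ is generated by $f$ and at most $Cg\log\lambda(f)$ Dehn twists.
\end{thm}

If $f$ and $n$ Dehn twists generate $\M$, then the subspace of $H_1(\Sg;\mathbb{R})$ fixed by $f$ has dimension at most $n$.
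Thus Theorem~\ref{thm:twists} recovers, apart from the constant, the lower bound of Agol, Leininger and Margalit \cite{ALM} for the dilatation in terms of this dimension.
Their examples show that the order $g\log\lambda(f)$ cannot be improved.

These three theorems rest on a structure theorem, for which we need some terminology.
Graphs in $\Sg$ are finite and embedded, and their edges are open arcs.
A \textit{spine} is a graph whose complement is an open disk and whose vertices have valence between $3$ and $8$.
A \textit{tower} for a homeomorphism $\phi$ is a sequence of distinct edges of the form $e,\phi(e),\ldots,\phi^k(e)$, where $k\geq0$.

\begin{thm}\label{thm:spine}
There is an absolute constant $C$ such that every pseudo-Anosov element $f\in\M$ has a representative $\phi$ and a spine whose edges can be partitioned into at most $Cg\log\lambda(f)$ towers for $\phi$.
\end{thm}

Farb, Leininger and Margalit \cite{FLM2} and Agol \cite{Ag} described the structure of pseudo-Anosov elements for which $g\log\lambda(f)$ is bounded.
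Their estimates grow exponentially with this quantity, so they give no control when $\lambda(f)$ is a fixed number close to $1$.
The estimate in Theorem~\ref{thm:spine} is linear.
In this respect it resembles the bound of Kojima and McShane \cite{KM} for the volume of the mapping torus, which we do not use.

Several ideas in the proofs come from elsewhere.
The covering argument for Theorem~\ref{thm:graph} is modeled on the J\o rgensen--Thurston triangulation of the thick part of a hyperbolic $3$-manifold.
The local counting in the proof of Theorem~\ref{thm:blocks} is familiar from graph limits and sublinear algorithms \cite{BS,CRT}.
The commutator trick in Lemma~\ref{lem:isolate} goes back to \cite{NN}, and the use of conjugates of one element to put many curves in one orbit follows \cite{La1}.

Theorem~\ref{thm:three} can be read in the moduli space of Riemann surfaces with the Teichm\"uller metric, where $f$ corresponds to a closed geodesic of length $\log\lambda(f)$.
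It says that, for every closed geodesic shorter than a universal constant, the orbifold fundamental group is generated by three loops freely homotopic to that geodesic.

\section{Preliminaries}\label{Pre}
This section collects the facts about $\M$ that we use; a general reference is \cite{FM}.
We write $t_c$ for the Dehn twist about a simple closed curve $c$, and we compose maps from right to left.
For a compact subsurface $S$ of $\Sg$, let $\Mc(S)$ be the subgroup of $\M$ generated by the Dehn twists about curves in $S$.
Then $h\Mc(S)h^{-1}=\Mc(h(S))$, and $\Mc(S)$ commutes with $\Mc(S')$ if $S$ and $S'$ are disjoint.
A \textit{handle} (resp.\ \textit{block}) is a subsurface of genus $1$ (resp.\ $3$) with one boundary component.
We use the change of coordinates principle \cite[Section 1.3]{FM} and the following facts.
\begin{itemize}
\item (Lickorish generators \cite{Li}, \cite[Section 4.4]{FM}.) Let $S$ have genus $p$ and at most one boundary component. List $p$ disjoint handles in $S$ in any order. Then $\Mc(S)$ is generated by the twists about two curves in each handle and $p-1$ disjoint curves with connected complement, the $i$-th of which meets only the $i$-th and $(i+1)$-st handles.

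\item (Humphries generators \cite{Hu}, \cite[Section 4.4.4]{FM}.) Let $S$ be connected, of genus $p\geq2$, with $b\geq1$ boundary components. Then $\Mc(S)$ is generated by $2p+b$ twists about nonseparating curves. These are a chain of $2p$ curves, a curve meeting only the fourth member of the chain, and $b-1$ curves meeting only its last member and running between consecutive boundary components.

\item If $H$ is a block, then $\Mc(H)$ is perfect \cite[Section 5.1]{FM} and is generated by two elements \cite{Wa,Ko}.

\item No nonzero power of a pseudo-Anosov element preserves the free homotopy class of an essential closed curve, simple or not.
\end{itemize}

The next two lemmas are well known.

\begin{lem}\label{lem:band}
Let $S$ be a connected subsurface of genus at least $2$, and let $S'$ be obtained from $S$ by attaching a band.
Let $c$ be a simple closed curve in $S'$ that runs over the band once, and suppose that the arc $c\cap S$ does not separate $S$.
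Then $\Mc(S')$ is generated by $\Mc(S)$ and $t_c$.
\end{lem}
\begin{proof}
Let $a$ be the cocore of the band.
Up to homeomorphism, the triple $(S',a,c)$ depends only on $S'$ and on whether the endpoints of $a$ lie on one boundary component or on two.
So it suffices to treat one example of each kind.
Take the Humphries generators of $S'$.
In the first case, there is an arc $a$ that crosses the last curve of the chain once and misses the other curves.
In the second case, there is an arc $a$ that crosses one of the $b-1$ additional curves once and misses the others.
Let $c$ be the curve that is crossed.
All the remaining curves lie in $S$.
\end{proof}

\begin{lem}\label{lem:lip}
Let $f$ be pseudo-Anosov with dilatation $\lambda$.
Then there is a hyperbolic metric on $\Sg$ in which $f$ is represented by a $\lambda^3$-bilipschitz diffeomorphism.
\end{lem}
\begin{proof}
Some point of Teichm\"uller space is joined to its image under $f$ by a geodesic of length $\log\lambda$.
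Lift this geodesic, parametrized by arc length, to a path of hyperbolic metrics whose velocity is given by harmonic Beltrami differentials \cite{Tr}.
The projection onto harmonic Beltrami differentials has norm at most $3$ for the supremum norm, by the Bergman reproducing formula \cite{Ah}.
Hence the logarithm of the length of any tangent vector changes at rate at most $3$ along the path.
The first and last metrics are therefore $\lambda^3$-bilipschitz equivalent, and one is the pullback of the other by a representative of $f$.
\end{proof}

Let $\alpha_1,\ldots,\alpha_{2g+1}$ be a chain of curves in $\Sg$.
Put $\theta=t_{\alpha_1}^2t_{\alpha_2}\cdots t_{\alpha_{2g-1}}$ and $\mathcal{R}=\theta^{g-1}t_{\alpha_{2g+1}}^{-1}$.
The inverse of $\mathcal{R}$ is the root of a Dehn twist found by Margalit and Schleimer \cite{MS}.
The following is contained in \cite[Lemma 2.7 and the proof of Theorem 3.5]{HM}.

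\begin{lem}\label{lem:root}
The group $\langle\mathcal{R}\rangle$ contains $t_{\alpha_{2g+1}}$ and $\theta$.
Moreover, $\theta(\alpha_j)=\alpha_{j+1}$ for $2\leq j\leq 2g-2$.
\end{lem}
\begin{proof}
The chain relation gives $\theta^{2g-1}=t_{\alpha_{2g+1}}^2$, so $\mathcal{R}^{2g-1}=t_{\alpha_{2g+1}}^{-1}$.
Hence $\langle\mathcal{R}\rangle$ contains $\theta^{g-1}$ and $\theta=t_{\alpha_{2g+1}}^2\theta^{-2(g-1)}$.
The last claim follows from the braid relations.
\end{proof}

A \textit{face} of a graph in $\Sg$ is a component of its complement.
It is \textit{essential} if it contains a loop that is not null-homotopic in $\Sg$.
When the edges are partitioned into towers, we call the first edge of a tower its \textit{bottom} and the last edge its \textit{top}.
Then $\phi$ maps the edges that are not tops bijectively onto the edges that are not bottoms, and no nonempty set of edges without tops is $\phi$-invariant.
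A spine has Euler characteristic $1-2g$, so it has between $2g$ and $6g$ edges and between $g/2$ and $4g$ vertices.

\section{Proofs of Theorems~\ref{thm:twists} and~\ref{thm:spine}}
We begin with Theorem~\ref{thm:spine}, which will be deduced from Theorems~\ref{thm:graph} and~\ref{thm:reduce} below.

\begin{thm}\label{thm:graph}
Let $f$ be pseudo-Anosov with dilatation $\lambda$, where $\lambda^6\leq2$.
Then $f$ has a representative $\phi$ and a graph with valences at most $8$ and no essential face, whose edges can be partitioned into at most $C_1g\log\lambda$ towers.
Here $C_1$ is an absolute constant.
\end{thm}

\begin{thm}\label{thm:reduce}
Let $\Lambda$ be a graph with valences at most $8$ and no essential face, whose edges are partitioned into $t$ towers for a homeomorphism $\phi$.
Then there is a spine whose edges can be partitioned into at most $14t$ towers for $\phi$.
\end{thm}

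The proof of Theorem~\ref{thm:graph} needs a version of the Margulis lemma.
Take the metric and the diffeomorphism $\phi$ from Lemma~\ref{lem:lip}, and put
\[
L=\left\lfloor\frac{\log2}{6\log\lambda}\right\rfloor\geq\frac{\log2}{12\log\lambda}.
\]
Then $\phi^k$ is $2$-bilipschitz for $|k|\leq2L$.
Let $\pi$ be the deck group of $\mathbb{H}^2\to\Sg$, and let $\Pi$ be the group of all lifts to $\mathbb{H}^2$ of all powers of $\phi$.
A lift of $\phi^k$ has \textit{degree} $k$, so $\pi$ consists of the elements of degree $0$.

Let $\mu\leq 1$ be a Margulis constant for hyperbolic surfaces: the elements of $\pi$ that move a given point by at most $\mu$ generate a cyclic group.
Put $r=\mu/100$.
Call $a\in\Pi$ \textit{short at} $z\in\mathbb{H}^2$ if $a\neq1$, $|\deg a|\leq2L$ and $d(z,az)<r$.
The points at which some element is short form an open $\pi$-invariant set $\widetilde Z$.
Let $Z$ be its image in $\Sg$.

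\begin{lem}\label{lem:thin}
The fundamental group of each component of $Z$ has cyclic, possibly trivial, image in $\pi$.
\end{lem}
\begin{proof}
Since $f$ is pseudo-Anosov, an element of nonzero degree normalizes no nontrivial cyclic subgroup of $\pi$.
So if $\deg a\neq0$, the centralizer $C(a)$ in $\Pi$ meets $\pi$ trivially and embeds in $\Z$ by the degree.
If $a\in\pi$ and $a\neq1$, then $C(a)$ is the maximal cyclic subgroup of $\pi$ containing $a$.
Thus all centralizers of nontrivial elements are cyclic, and commuting nontrivial elements have the same centralizer.

Suppose that $a$ and $b$ are both short at $z$, and put $c=aba^{-1}b^{-1}\in\pi$.
Since $a^{\pm1}$ and $b^{\pm1}$ are $2$-Lipschitz, $c$ moves $z$ by at most $27r$, and $aca^{-1}$ and $bcb^{-1}$ move $z$ by at most $59r$.
These three elements therefore lie in one cyclic subgroup of $\pi$.
If $c\neq1$, then $a$ and $b$ normalize the maximal cyclic subgroup containing $c$, so they have degree $0$.
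But two elements of $\pi$ that are short at $z$ commute.
Hence $c=1$ in every case.

It follows that the group $C(a)$, where $a$ is short at $z$, depends only on $z$.
It is locally constant on $\widetilde Z$, because shortness is an open condition.
So an element $\gamma\in\pi$ that preserves a component of $\widetilde Z$ normalizes the corresponding group $C(a)$.
If $\deg a=0$, this forces $\gamma\in C(a)$.
If $\deg a\neq0$, then $\gamma a\gamma^{-1}$ is an element of $C(a)$ with the same degree as $a$.
It therefore equals $a$, and $\gamma\in C(a)\cap\pi=\{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
The implied constants in this proof are absolute.
Put $T=\Sg\setminus Z$ and $s=r/100$.
For $p\in T$, the injectivity radius at $p$ is at least $r/2$, and $d(p,\phi^k(p))\geq r$ for $0<|k|\leq2L$.

First, we cover $T$ by disks.
Choose a maximal subset $P$ of $T$ such that
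\[
d(\phi^i(p),\phi^j(q))\geq s\qquad\text{for distinct }p,q\in P\text{ and }0\leq i,j\leq L.
\]
The $(L+1)|P|$ points $\phi^i(p)$ are centers of disjoint embedded balls of radius $s/2$.
Comparing areas gives $|P|=O(g/L)$.
For each $p\in P$ choose a radius in $[4s,8s]$.
Let $D_p$ be the closed disk of that radius about $p$, and let $C_p$ be its boundary.
For fixed $p$, the disks $\phi^k(D_p)$ with $|k|\leq L$ are pairwise disjoint, since $24s<r$.
If $x\in T$, then by maximality $d(\phi^i(x),\phi^j(p))<s$ for some $p\in P$ and $0\leq i,j\leq L$.
Hence $\phi^{i-j}(x)\in D_p$.
So the disks $\phi^k(D_p)$, for $p\in P$ and $|k|\leq L$, cover $T$.

Second, we choose the radii.
If $\phi^j(C_q)$ meets $C_p$ and $|j|\leq2L$, then $d(p,\phi^j(q))\leq24s$.
As $q$ ranges over $P$ and $j$ ranges over one of the intervals $[-2L,-L]$, $[-L,0]$, $[0,L]$, $[L,2L]$, the points $\phi^j(q)$ are $s/2$-separated.
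Thus, for each $p$, only $O(1)$ pairs $(q,j)$ satisfy this inequality.
Now pick the radii independently and uniformly at random.
For $q\neq p$, the coarea formula for the function $d(p,\cdot)$ shows that the expected number of points of $C_p\cap\phi^j(C_q)$ is at most the length of $\phi^j(C_q)$ divided by $4s$, which is $O(1)$.
Almost surely all intersections are transverse and there are no triple points.
We may therefore fix radii with these generic properties such that
\begin{equation}\label{eq:cross}
\sum_{p\neq q}\ \sum_{|j|\leq2L}|C_p\cap\phi^j(C_q)|=O(|P|).
\end{equation}

Third, we form a graph.
Let $\Lambda_0$ be the union of the circles $\phi^k(C_p)$ for $p\in P$ and $|k|\leq L$, and call $k$ the \textit{level} of such a circle.
The vertices are the crossing points, together with the images of one generic point chosen on each $C_p$.
Call an edge $e$ \textit{exceptional} if it lies on a circle of level $L$, or has an endpoint on such a circle, or if $\phi(e)$ meets a circle of level $-L$.
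Every other edge is mapped onto an edge of the next level.
So the edges are partitioned into towers whose tops are the exceptional edges.
By \eqref{eq:cross}, the circles of level $\pm L$ carry $O(|P|)$ vertices.
Hence the number $t_0$ of towers is $O(|P|)=O(g\log\lambda)$.

Finally, we remove the essential faces.
A face that meets a disk $\phi^k(D_p)$ lies in that disk.
So an essential face $Q$ lies in $Z$, and its fundamental group has cyclic image by Lemma~\ref{lem:thin}.
After we fill in the disks bounded by its inessential boundary circles, $Q$ becomes an annulus.
Call $Q$ \textit{regular} if no top lies on its frontier and $\phi(Q)$ meets no bottom.
In this case $\phi(Q)$ is again an essential face.
A top is adjacent to at most two faces.
If no top lies on the frontier of $Q$, then any bottom that meets $\phi(Q)$ is contained in $\phi(Q)$.
Hence at most $3t_0$ essential faces are not regular.
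There is no cycle of regular faces, since their frontier edges would form a $\phi$-invariant set without tops.
So the essential faces fall into at most $3t_0$ sequences $Q,\phi(Q),\ldots,\phi^k(Q)$, in which all but the last are regular.

For each sequence, choose an arc in $Q$ that joins a vertex on one essential boundary circle to a vertex on the other.
Add this arc and its first $k$ images to $\Lambda_0$.
The new graph has at most $4t_0$ towers and no essential face.
A vertex of $\Lambda_0$ has at most four corners and each corner receives at most one new edge, so the valences are at most $8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
We use homology with coefficients in $\Z/2$, and we identify a set of edges with the subgraph formed by their closures.
Since no face is essential, duality shows that $H_1(\Lambda)\to H_1(\Sg)$ is onto.
Let $\Lambda'$ be a component of $\Lambda$ containing an essential loop.
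Each boundary circle of a regular neighborhood of $\Lambda'$ bounds a disk, and this disk cannot contain $\Lambda'$.
So all the other components of $\Lambda$ lie in disks.

Let $N\subset C_1(\Lambda)$ be the space of cycles that are null-homologous in $\Sg$, and regard the edges as vectors in $C_1(\Lambda)/N$.
A set $\Theta$ of edges is linearly independent if and only if $H_1(\Theta)\to H_1(\Sg)$ is injective.
In particular, $\phi$ preserves independence and dependence of sets of edges without tops.

Order the towers arbitrarily, and order the edges first by tower and then by position in the tower.
For a set $A$ of edges, let $B(A)$ consist of the edges of $A$ that are not in the span of the earlier edges of $A$.
This is a basis of the span of $A$.
Let $E$ be the set of all edges, $E_0$ the set of those that are not tops, and $E_1=\phi(E_0)$.
Put $B=B(E)$.
The bijection $\phi\colon E_0\to E_1$ preserves the order, so $\phi(B(E_0))=B(E_1)$.
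Also $B\cap E_i\subset B(E_i)$ for $i=0,1$.
Hence $B\cap E_0$ and $\phi^{-1}(B\cap E_1)$ are subsets of $B(E_0)$, each with at least $|B|-t$ elements, while $|B(E_0)|\leq|B|$.
Their intersection $\Theta$ therefore satisfies
\begin{equation}\label{eq:theta}
\Theta\cup\phi(\Theta)\subset B\qquad\text{and}\qquad|\Theta|\geq|B|-2t.
\end{equation}

The \textit{core} of a graph is obtained by repeatedly deleting edges with an endpoint of valence one, discarding isolated vertices, and then erasing the vertices of valence two.
A circle component counts as one edge of the core.
Since $B$ is a basis, $H_1(B)\to H_1(\Sg)$ is an isomorphism.
Moreover, $B$ contains a spanning tree of $\Lambda'$ and has no cycles outside $\Lambda'$.
So the core of $B$ is connected, has connected complement, and has Euler characteristic $1-2g$.
It is thus a spine.

Deleting one edge from a graph destroys at most five edges of its core and creates at most two.
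Indeed, it removes at most one edge of the core, or a loop and the edge leading to it, and then at most two vertices are erased.
By \eqref{eq:theta}, all but $10t$ edges of the core of $B$ are edges of the core of $\Theta$.
These are mapped by $\phi$ to edges of the core of $\phi(\Theta)$, and at most $4t$ edges of the latter are not edges of the core of $B$.
So all but $14t$ edges of the spine are contained in $\Theta$ and are mapped onto edges of the spine.
These edges form no cycle under $\phi$, since $\Theta$ contains no top.
This gives the required partition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spine}]
If $\lambda(f)^6\leq2$, combine Theorems~\ref{thm:graph} and~\ref{thm:reduce}.
Otherwise take any spine, and let each of its at most $6g$ edges be a tower.
\end{proof}

We turn to Theorem~\ref{thm:twists}.
Let $\Lambda$ be a spine with vertex set $V$.
For a set $\Theta$ of edges, let $S(\Theta)$ be the complement of an open regular neighborhood of $V\cup\Theta$.
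This is a disk with one band attached for each edge not in $\Theta$.

\begin{thm}\label{thm:unlock}
Let $\phi$ represent $f\in\M$, and suppose that the edges of a spine are partitioned into $t$ towers for $\phi$.
Then there is a set $\Theta$ of edges, containing no top and omitting at most $t+8$ edges, such that $S(\Theta)$ has genus at least $2$ and $\M$ is generated by $f$ and $\Mc(S(\Theta))$.
\end{thm}
\begin{proof}
For each edge $e$, take a curve that meets the spine in a single point, lying on $e$.
These curves span $H_1(\Sg;\Z/2)$, so their intersection matrix has a nonsingular principal $4\times4$ submatrix.
Let $e_1,\ldots,e_4$ be the corresponding edges.
Then $S(\Psi)$ has genus at least $2$ whenever $\Psi$ omits $e_1,\ldots,e_4$.
Let $\Theta$ consist of the edges $e$ such that $e$ is not a top and neither $e$ nor $\phi(e)$ is one of $e_1,\ldots,e_4$.
Let $G$ be the group generated by $f$ and $\Mc(S(\Theta))$.

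Put $\Theta_0=\Theta$ and $\Theta_{k+1}=\Theta_k\cap\phi(\Theta_k)$.
We show by induction that $G$ contains $\Mc(S(\Theta_k))$.
Assume this for $k$.
The group $\Mc(S(\Theta_k))$ is generated by the twists about the curves that miss the closure of $\Theta_k$, since such curves can be moved off $V$.
Its conjugate by $f$ is therefore $\Mc(S(\phi(\Theta_k)))$, and this group also lies in $G$.

We pass from $\Theta_k$ to $\Theta_{k+1}$ by deleting the edges of $\Theta_k\setminus\phi(\Theta_k)$ one at a time.
Deleting an edge $e$ from the current set $\Psi$ attaches a band to $S(\Psi)$.
The surface $S(\Theta_k\cup\phi(\Theta_k))$ is connected and has genus at least $2$, so it contains a nonseparating arc joining the two ends of this band.
This arc does not separate $S(\Psi)$ either.
Together with the core of the band it forms a curve $c$ that misses $\phi(\Theta_k)$, so $t_c\in G$.
By Lemma~\ref{lem:band}, if $G$ contains $\Mc(S(\Psi))$, then it contains $\Mc(S(\Psi\setminus\{e\}))$.
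This completes the induction.

An edge of $\Theta_k$ has at least $k$ predecessors in its tower, so $\Theta_k$ is empty for large $k$.
Hence $G$ contains $\Mc(S(\emptyset))=\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twists}]
Apply Theorem~\ref{thm:unlock} to the spine given by Theorem~\ref{thm:spine}.
If $S(\Theta)$ has genus $p$ and $b$ boundary components, then $2p+b-1\leq t+8$.
So $\Mc(S(\Theta))$ is generated by at most $t+9\leq10t$ Dehn twists.
\end{proof}

\section{Proofs of Theorems~\ref{thm:three} and~\ref{thm:pair}}
Theorem~\ref{thm:blocks} below shows that, when there are few towers, some power of $\phi$ moves a definite proportion of the genus off itself.
Theorems~\ref{thm:conj} and~\ref{thm:mate} turn this into generating sets.

\begin{thm}\label{thm:blocks}
There is an absolute constant $\delta>0$ with the following property.
Suppose that the edges of a spine $\Lambda$ are partitioned into $t\leq\delta g$ towers for $\phi$.
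Let $\Theta$ be a set of edges containing no top and omitting at most $t+8$ edges.
Then there are a power $F$ of $\phi$ and blocks $H_1,\ldots,H_m$, with $m\geq10^{-5}g$, such that the $5m$ blocks $F^i(H_j)$, $0\leq i\leq4$, are disjoint from each other and from $S(\Theta)$.
\end{thm}

\begin{thm}\label{thm:conj}
Let $f\in\M$, and let $F$ represent a power of $f$.
Let $J$ be a subsurface obtained from a disk by attaching $n$ bands, such that $f$ and $\Mc(J)$ generate $\M$.
Suppose that there are blocks $H_1,\ldots,H_m$, with $m\geq\max\{n,1\}$, such that the blocks $F^i(H_j)$, $0\leq i\leq4$, are disjoint from each other and from $J$.
Then $\M$ is generated by $f$ and two conjugates of $f$.
\end{thm}

\begin{thm}\label{thm:mate}
Let $f\in\M$, and let $F$ represent a power of $f$.
Suppose that there is a handle $H$ such that $H$, $F(H)$ and $F^2(H)$ are pairwise disjoint.
Then $\M$ is generated by $f$ and a conjugate of $\mathcal{R}$.
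\end{thm}

The blocks in Theorem~\ref{thm:blocks} will come from a random coloring of $\Lambda$.
For a subgraph $\Gamma$ of $\Lambda$, consider a regular neighborhood of $\Gamma$, and put
\[
q(\Gamma)=(\text{sum of the genera of its components})-3\,(\text{number of its components}).
\]
This neighborhood contains at least $q(\Gamma)/3$ disjoint blocks.
Deleting an edge lowers $q$ by at most $3$, and deleting an isolated vertex raises $q$.

Put $\eta=10^{-6}$, and fix an integer $R$ with $(1-\eta)^R\leq\eta$.
Distances and balls are now taken in the graph $\Lambda$.
Suppose that each vertex $v$ is given \textit{data} $(\omega(v),\ell(v))\in[0,1]\times\Z/5$.
Call $v$ a \textit{seed} if $\omega(v)<\eta$.
If some seed lies within distance $R$ of $v$, the \textit{center} of $v$ is the seed with the least value of $\omega$ among those nearest to $v$; any remaining tie is broken arbitrarily.
Otherwise $v$ is its own center.
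The \textit{color} of $v$ is the value of $\ell$ at its center.
Let $\Gamma$ be the subgraph spanned by the vertices of color $0$.

\begin{lem}\label{lem:random}
Suppose that $g\geq2R$ and that the data are independent and uniformly distributed.
Then $\E\,q(\Gamma)\geq6\cdot10^{-5}g$.
\end{lem}
\begin{proof}
Call a maximal set of vertices with a common center a \textit{cell}.
Almost surely the values of $\omega$ are distinct.
Then all vertices on a shortest path from a vertex to its center have the same center, so each cell spans a connected subgraph.
Every ball of radius $R$ has at least $R$ vertices.
Hence the number $\nu$ of cells satisfies $\E\,\nu\leq4g(\eta+(1-\eta)^R)\leq8\eta g$.

Now condition on $\omega$.
Choose a spanning tree in each cell, and extend these by $\nu-1$ edges to a spanning tree $\tau$ of $\Lambda$.
The $2g$ edges outside $\tau$ determine a basis of $H_1(\Sg;\Z/2)$, and the intersection matrix $A$ of this basis is invertible.
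Let $X$ be the set of those edges outside $\tau$ that lie in $\Gamma$.
The intersection form on $H_1(\Gamma\cup\tau;\Z/2)$ is given by the submatrix $A[X,X]$, and $H_1(\Gamma;\Z/2)$ has codimension less than $\nu$ in this space.
So the total genus of a regular neighborhood of $\Gamma$ is at least $\frac12\operatorname{rank}A[X,X]-\nu$.
Since $\Gamma$ has at most $\nu$ components,
\[
q(\Gamma)\geq\tfrac12\operatorname{rank}A[X,X]-4\nu.
\]

The cells receive color $0$ independently, with probability $1/5>1-(9/10)^2$.
We may therefore assume that the set of cells of color $0$ contains two independent random sets $U_1$ and $U_2$, each of which includes every cell independently with probability $1/10$.
Let $X_i\subset X$ consist of the edges outside $\tau$ with both endpoints in cells of $U_i$.
Each edge outside $\tau$ belongs to $X_i$ with probability at least $10^{-2}$.
The rows of $A$ indexed by $X_1$ are linearly independent, so they contain $|X_1|$ linearly independent columns.
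Given $X_1$, each of these columns is indexed by an element of $X_2$ with probability at least $10^{-2}$.
Thus
\[
\E\operatorname{rank}A[X,X]\geq\E\operatorname{rank}A[X_1,X_2]\geq10^{-2}\,\E|X_1|\geq2\cdot10^{-4}g.
\]
We conclude that $\E\,q(\Gamma)\geq(10^{-4}-32\eta)g\geq6\cdot10^{-5}g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
We will choose the data compatibly with a power of $\phi$, in such a way that they are still independent in most balls.
Since $t\geq1$, we have $g\geq1/\delta$, so we may assume that $g\geq2R$.

First, we approximate $q$ by a sum of local terms.
Suppose that $\Gamma$ has $n_0$ vertices, $n_1$ edges and $c$ components, and that its regular neighborhood has $b$ boundary circles.
Then
\[
q(\Gamma)=\tfrac12(n_1-n_0-b)-2c.
\]
Put $\rho=2\cdot10^6$.
Define $q_\rho(\Gamma)$ by the same formula, counting only the boundary circles of combinatorial length at most $\rho$ and the components with at most $\rho$ vertices.
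At most $12g/\rho$ circles and $4g/\rho$ components are omitted, so
\begin{equation}\label{eq:trunc}
0\leq q_\rho(\Gamma)-q(\Gamma)\leq14g/\rho\leq10^{-5}g.
\end{equation}
Share the contribution of each edge equally among its two ends, that of each counted boundary circle among its corners, and that of each counted component among its vertices; an isolated vertex has one corner.
This gives $q_\rho(\Gamma)=\sum_v w_v$, summed over the vertices of $\Lambda$, with $|w_v|\leq7$.
In the absence of ties, $w_v$ depends only on the data in the ball of radius $\rho'=\rho+R+1$ about $v$.
Let $D=9^{2\rho'}$, which bounds the number of vertices in a ball of radius $2\rho'$.

Second, we choose the power.
Call a vertex $v$ \textit{regular} if all edges at $v$ belong to $\Theta$ and no edge at $\phi(v)$ is a bottom.
Then $\phi$ maps the edges at $v$ bijectively onto the edges at $\phi(v)$.
At most $2(t+8)+2t\leq20t$ vertices are not regular.
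Let $\sigma$ be the restriction of $\phi$ to the regular vertices.
It is an injective partial map, and it has no periodic point, because $\Theta$ contains no top.

Let $N$ be a large integer.
Call a pair $(u,u')$ of vertices \textit{$K$-resonant} if $d(u,u')\leq2\rho'$ and $u'=\sigma^{Kj}(u)$ for some $1\leq j<N$.
There are at most $4gD$ pairs at distance at most $2\rho'$, and each is $K$-resonant for at most one of the values $K=1,N,N^2,\ldots,N^{N-1}$.
So for one of these values there are at most $4gD/N$ resonant pairs.
Fix this $K$, and put $F=\phi^K$.

The map $\sigma^K$ is undefined at no more than $20Kt$ vertices.
So the vertices fall into at most $20Kt$ sequences of the form $v,\sigma^K(v),\sigma^{2K}(v),\ldots$.
Cut these into at most $20Kt+4g/N$ \textit{pieces}, each consisting of at most $N$ consecutive terms.
Call a vertex \textit{bad} if the ball of radius $\rho'$ about it contains the last vertex of a piece, or two vertices of one piece.
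The number $\beta$ of bad vertices satisfies
\[
\beta\leq D\left(20N^Nt+\frac{4g}{N}+\frac{4gD}{N}\right).
\]
We choose first $N$ and then $\delta$, both absolute constants, so that $\beta\leq10^{-7}g$.

Third, we choose the data.
Give the first vertices of the pieces independent uniform data, and extend along each piece by
\[
\omega(F(u))=\omega(u),\qquad\ell(F(u))=\ell(u)+1.
\]
If $v$ is not bad, then the data in the ball of radius $\rho'$ about $v$ are independent and uniform.
So $w_v$ has the same expectation as in the setting of Lemma~\ref{lem:random}.
By that lemma and \eqref{eq:trunc},
\[
\E\,q(\Gamma)\geq6\cdot10^{-5}g-14\beta-10^{-5}g.
\]
Fix data for which $q(\Gamma)$ is at least this large and distinct pieces have distinct values of $\omega$.

If $v$ is not bad, then $F$ maps the ball of radius $R$ about $v$ onto the ball of radius $R$ about $F(v)$, preserving the distance from the middle vertex.
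On this ball it preserves $\omega$, which has no repeated value there, and it adds $1$ to $\ell$.
Hence the color of $F(v)$ is the color of $v$ plus $1$.

Finally, delete from $\Gamma$ every vertex $v$ for which one of $v,F(v),\ldots,F^4(v)$ is a bad vertex, together with the edges at $v$.
At most $5\beta$ vertices and $40\beta$ edges are deleted, so the remaining graph $\Gamma'$ satisfies
\[
q(\Gamma')\geq5\cdot10^{-5}g-134\beta\geq3\cdot10^{-5}g.
\]
For $0\leq i\leq4$, the graph $F^i(\Gamma')$ is a subgraph of $\Lambda$ whose vertices are regular and have color $i$.
These five subgraphs are therefore pairwise disjoint, and all their edges lie in $\Theta$.
A sufficiently thin regular neighborhood of $\Gamma'$ contains the required blocks.
\end{proof}

Two lemmas are needed for Theorem~\ref{thm:conj}.
The first provides one of the two conjugates, and the second is used to construct the other.

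\begin{lem}\label{lem:isolate}
Let $F$ represent a power of $f$, and let $H$ be a block such that $H,F(H),\ldots,F^4(H)$ are pairwise disjoint.
Then there is a conjugate $f'$ of $f$ such that $\langle f,f'\rangle$ contains $\Mc(H)$.
\end{lem}
\begin{proof}
Let $x$ and $y$ generate $\Mc(H)$.
For $z\in\Mc(H)$, write $z_i=F^izF^{-i}$.
Put $w=x_0y_1$ and $f'=wfw^{-1}$.
Then $\langle f,f'\rangle$ contains
\[
u=wFw^{-1}F^{-1}=x_0\,(yx^{-1})_1\,y_2^{-1}\qquad\text{and}\qquad
v=F^2uF^{-2}=x_2\,(yx^{-1})_3\,y_4^{-1}.
\]
Factors with different indices commute, so $[u,v]=[y^{-1},x]_2$.
Conjugation by $u$ and by $v$ acts on $\Mc(F^2(H))$ as conjugation by $y_2^{-1}$ and by $x_2$.
Hence $\langle f,f'\rangle$ contains the normal closure of $[y^{-1},x]_2$ in $\langle x_2,y_2\rangle=\Mc(F^2(H))$.
This is the commutator subgroup, which is the whole group since $\Mc(F^2(H))$ is perfect.
Now conjugate by $F^{-2}$.
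\end{proof}

\begin{lem}\label{lem:curves}
Let $\Sigma'$ be a connected subsurface of $\Sg$.
Let $A_1,\ldots,A_m$ be blocks and let $J$ be a disk with $n\leq m$ bands attached, all pairwise disjoint and in the interior of $\Sigma'$, where $m\geq1$.
Then there are pairwise disjoint blocks $D_1,\ldots,D_m$ in the interior of $\Sigma'$ such that the group generated by all $\Mc(A_j)$ and all $\Mc(D_j)$ contains $\Mc(J)$.
\end{lem}
\begin{proof}
Join each $A_j$ to the disk of $J$ by a strip, so that the strips are disjoint and otherwise avoid $J$ and the blocks.
This is possible because each $A_j$ has connected boundary and each boundary component of $J$ meets the disk.
The union $Y$ of the disk, the strips and the blocks has genus $3m$ and one boundary component.
The surface $S=Y\cup J$ is obtained from $Y$ by attaching $n$ bands.

Take Lickorish generators of $Y$, listing three handles of $A_1$ first, then three of $A_2$, and so on.
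By change of coordinates, we may assume that all their curves lie in the blocks, except for $m-1$ curves $c_1,\ldots,c_{m-1}$.
Cutting $Y$ along these gives a connected surface of genus $2m+1$.

In this cut surface, we join the two ends of each band by an arc, so that the $n$ arcs are disjoint and have connected complement.
They can be chosen one at a time.
Indeed, any two boundary points of a connected surface of positive genus are joined by a nonseparating arc, and cutting along it lowers the genus by at most one.
Close up the arcs over the bands to obtain curves $d_1,\ldots,d_n$.
By repeated use of Lemma~\ref{lem:band}, the groups $\Mc(A_j)$ and the twists about the $c_i$ and $d_i$ generate $\Mc(S)$, which contains $\Mc(J)$.

The curves $c_i$ and $d_i$ are pairwise disjoint, and there are fewer than $3m$ of them.
Their complement in $S$, and hence in $\Sigma'$, is connected.
Since $\Sigma'$ has genus at least $3m$, change of coordinates gives $m$ disjoint blocks in $\Sigma'$ whose union contains all these curves.
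\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
Let $f'$ be given by Lemma~\ref{lem:isolate} for the block $H_1$.
Let $\Sigma'$ be the closure of the complement of the $2m$ blocks $H_j$ and $F(H_j)$.
Apply Lemma~\ref{lem:curves} to $\Sigma'$, $J$ and $A_j=F^2(H_j)$, and let $D_1,\ldots,D_m$ be the resulting blocks.
Read indices modulo $m$.
By change of coordinates, there is an orientation-preserving homeomorphism $\psi$ with
\[
\psi(H_j)=F(H_j),\qquad\psi(F(H_j))=H_{j+1},\qquad\psi(F^2(H_j))=D_j
\]
for all $j$, since the $3m$ source blocks are pairwise disjoint, and so are the $3m$ target blocks.
Put $f''=\psi f\psi^{-1}$ and $G=\langle f,f',f''\rangle$.
Then $G$ contains the classes of $F$ and $F''=\psi F\psi^{-1}$, and
\[
F''(F(H_j))=H_{j+1},\qquad F''(H_{j+1})=D_j.
\]
We know that $G$ contains $\Mc(H_1)$.
Conjugating repeatedly by $F''F$, we find that it contains every $\Mc(H_j)$.
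Conjugating these by $F^2$ and by $F''$, we find that it contains every $\Mc(A_j)$ and every $\Mc(D_j)$.
So $G$ contains $\Mc(J)$ and $f$, and therefore $G=\M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mate}]
The hypothesis implies that $g\geq3$.
Let $Y$ be a regular neighborhood of $\alpha_2\cup\cdots\cup\alpha_{2g-1}$.
It has genus $g-1$, and its complement is a handle containing $\alpha_{2g+1}$.
Let $\beta\subset Y$ be the curve that completes this chain to a set of Humphries generators of $Y$.
The curves $\alpha_2$ and $\beta$ are disjoint, and their complement in $Y$ is connected.

Let $c$ be a nonseparating curve in $H$.
The curves $F(c)$ and $F^2(c)$ lie in disjoint handles outside $H$.
By change of coordinates, after conjugating $f$ we may assume that $H$ is the closure of the complement of $Y$ and that
\[
c=\alpha_{2g+1},\qquad F(c)=\alpha_2,\qquad F^2(c)=\beta.
\]
Put $G=\langle f,\mathcal{R}\rangle$.
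By Lemma~\ref{lem:root}, $G$ contains $t_c$, and hence $t_{\alpha_2}$ and $t_\beta$.
Conjugating $t_{\alpha_2}$ by powers of $\theta$ gives $t_{\alpha_3},\ldots,t_{\alpha_{2g-1}}$.
So $G$ contains $\Mc(Y)$, and also $\Mc(F(Y))$.

Take Lickorish generators of $\Sg$ with $H$ as the first handle and $F(H)$ as the last.
Since $g\geq3$, each of their curves misses $H$ or misses $F(H)$, so it lies in $Y$ or in $F(Y)$.
Hence $G=\M$.
\end{proof}

\begin{proof}[Proofs of Theorems~\ref{thm:three} and~\ref{thm:pair}]
Let $\delta$ be as in Theorem~\ref{thm:blocks}, decreased if necessary so that $9\delta\leq10^{-5}$.
Let $C$ be as in Theorem~\ref{thm:spine}, and choose $\varepsilon>0$ with $C\log(1+\varepsilon)\leq\delta$.

Suppose that $\lambda(f)\leq1+\varepsilon$.
Theorem~\ref{thm:spine} gives a representative $\phi$ and a spine with $t\leq\delta g$ towers.
Let $\Theta$ be given by Theorem~\ref{thm:unlock}, and put $J=S(\Theta)$.
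Then $f$ and $\Mc(J)$ generate $\M$, and $J$ is a disk with $n\leq t+8\leq9t\leq10^{-5}g$ bands attached.
Theorem~\ref{thm:blocks} provides a power $F$ of $\phi$ and $m\geq10^{-5}g\geq n$ blocks that satisfy the hypothesis of Theorem~\ref{thm:conj}.
This proves Theorem~\ref{thm:three}.
Applying Theorem~\ref{thm:mate} to a handle in $H_1$ shows that $\M$ is generated by $f$ and a conjugate of the root $\mathcal{R}^{-1}$, which proves Theorem~\ref{thm:pair}.
\end{proof}

\end{document}
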